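\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Typical Mapping Cones with Small Generating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
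\maketitle

\begin{abstract}
Johnston, Skowronek and St{\o}rmer proved that an atomic positive map generates an untypical mapping cone. They asked whether the cone of $k$-positive maps on $n\times n$ matrices is finitely generated when $1<k<n$. We show that it is never even countably generated. More generally, a countable set of $2$-positive maps generates an untypical cone unless all of its members are completely positive. We then classify the countably generated typical cones in large dimension. If the $k$-superpositive maps and the transposed $l$-superpositive maps are the largest cones of their kinds inside such a cone, and $k$ and $l$ are at most a fixed fraction of $n$, then the cone is their sum. The same conclusion holds for every fixed expression defining a typical cone once $n$ is large.
\end{abstract}

\section{Introduction}

Mapping cones were introduced by St{\o}rmer \cite{S86}. The standard examples are the cones $\cP_k$ of $k$-positive maps and $\SP_k$ of $k$-superpositive maps. A cone obtained from these by sums, intersections and composition with the transpose $t$ is called \emph{typical} \cite{Sko11}. Johnston, Skowronek and St{\o}rmer \cite{JSS} found the first untypical cones by proving that every atomic map generates one. They also treated some special completely positive maps on $3\times3$ matrices, and decided exactly which maps on $2\times 2$ matrices generate typical cones.

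Their results lead to the question of which typical cones have small generating sets. The cones $\SP_k\vee(\SP_l\circ t)$ are generated by two maps. It was announced in \cite{JSS} that $\cP_1$ is not countably generated when $n\ge3$, and Skowronek \cite{Sko16} published a proof for finite sets when $n=3$. Related results for cones of maps of all sizes at once appear in \cite{DEN,Net}. The case of $\cP_k$ with $1<k<n$ was left open in \cite{JSS}, and we know of no later solution.

We prove two theorems. Theorem~\ref{thm:all} holds for every $n\geq3$. It extends the theorem on atomic maps to countable sets, as announced in \cite{JSS}, and proves the same conclusion for $2$-positive maps that are not completely positive and for all maps with entangled PPT Choi matrices. In particular, it settles the question about $\cP_k$. Theorem~\ref{thm:large} says that in large dimension the cones $\SP_k\vee(\SP_l\circ t)$ are the only countably generated typical cones. Here the dimension must be large compared with $k$ and $l$, or else compared with the indices used to write down the cone. We expect this restriction to be unnecessary, but we have not been able to remove it.

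Finite generation has a direct meaning in entanglement theory. Our results imply that no finite list of maps, even combined with arbitrary local filters, recognizes the states of Schmidt number at most $k$ when $1<k<n$.

Section~\ref{sec:prelim} fixes notation and deals with closures. Section~\ref{sec:all} contains the results valid in every dimension, and Section~\ref{sec:large} contains the classification. In Section~\ref{sec:single} we return to single maps and to entanglement detection.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Positive Maps as Hermitian Forms}

Let $M_n$ be the complex $n\times n$ matrices, and let $\Ad_A(X)=AXA^*$. We identify a Hermiticity-preserving map $\Phi$ on $M_n$ with the function
\[
W(x,y)=x^*\Phi(\bar y\bar y^*)x .
\]
There is a unique Hermitian form $W[\,\cdot\,]$ on $\C^n\otimes\C^n\cong M_n$ with $W(x,y)=W[x\otimes y]$. Its matrix is the Choi matrix of $\Phi$, up to the order of the factors. Its polarization $W[\,\cdot\,,\cdot\,]$ is linear in the second argument. With this identification:
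\begin{itemize}
\item $W\in\cP_k$ means that $W[X]\ge0$ whenever $X$ has rank at most $k$;
\item $W\in\SP_k$ means that $W$ is a sum of terms $|f(x,y)|^2$, with $f$ bilinear of rank at most $k$;
\item $\Phi\circ t$ corresponds to $W^\Gamma(x,y):=W(x,\bar y)$;
\item the maps $\Ad_A\circ\Phi\circ\Ad_B$ correspond to the forms $W(A'x,B'y)$ with $A',B'\in M_n$.
\end{itemize}
We write $\cK^\Gamma$ for $\cK\circ t$ and $\vee$ for the sum of cones, and we use the same notation for forms on spaces of any dimensions. The completely positive maps are $\CP=\SP_n=\cP_n$, and the PPT maps are $\CP\cap\CP^\Gamma$. A positive map is \emph{atomic} if it lies outside $\cP_2\vee\cP_2^\Gamma$. The inequality $V\le W$ means that $V(x,y)\le W(x,y)$ for all $x,y$. A \emph{zero} of $W$ is a nonzero product vector at which $W$ vanishes.

\begin{lemma}\label{lem:basic}
Let $h_1,\dots,h_m$ be bilinear forms, and put $\Pi=\sum_i|h_i|^2$.
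\begin{enumerate}[(a)]
\item Every zero of a form $P\in\cP_2$ lies in the kernel of $P$.
\item If $N=\sum c_{ij}\bar h_ih_j$ is Hermitian and $M\ge\sum|c_{ij}|$, then $N+M\Pi$ is a sum of terms $|\lambda h_i+\mu h_j|^2$. Thus $N+M\Pi\in\SP_2$ if the $h_i$ have rank one.
\item Suppose that the $h_i$ have rank one, that $g$ is in their span, and that $f\pm g$ have rank at most $k$, where $k\ge2$. Then $|f|^2+M\Pi\in\SP_k$ for large $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $P[x\otimes y+\lambda x'\otimes y']\ge0$ for all $\lambda\in\C$. For (b), note that $2\re(c\bar h_ih_j)+|c|(|h_i|^2+|h_j|^2)$ is a term of the required kind. For (c), write $|f|^2=\frac12|f+g|^2+\frac12|f-g|^2-|g|^2$ and apply (b).
\end{proof}

\subsection{Typical and Countably Generated Mapping Cones}

For $\cQ\subseteq\cP_1$, the cone $\cM_\cQ$ of \cite{JSS} consists of the finite sums of maps $\Ad_A\circ\Phi\circ\Ad_B$ with $\Phi\in\cQ$. This cone need not be closed, and its closure can be typical when it is not. For example, take $U=E_{11}+E_{22}$, $V=E_{12}+E_{31}$ and $\Phi=\Ad_U+\Ad_V$ on $M_3$. Then $\cM_{\{\Phi\}}$ is untypical by \cite[Theorem 7]{JSS}. However, $A=\mathrm{diag}(\varepsilon,1,0)$ and $B=\mathrm{diag}(\varepsilon^{-1},1,0)$ give $AUB=U$ and $AVB=\varepsilon E_{12}$, so the closure is $\SP_2$. We therefore use a definition that covers both conventions.

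Let $G=GL_n(\C)\times GL_n(\C)$ act on forms by $W\mapsto W(Ax,By)$.

\begin{defn}
Let $\cO_\cQ$ be the union of the orbit closures $\overline{GW}$ for $W\in\cQ$. A cone is \emph{generated} by $\cQ$ if it is the set of finite sums of elements of $\cO_\cQ$. It is \emph{countably generated} if $\cQ$ can be chosen finite or countable.
\end{defn}

If $\cM_\cQ$ is closed, and in particular if it is typical, then it is generated by $\cQ$ in this sense. If $\cQ$ is finite, then the cone generated by $\cQ$ has a compact base and equals $\overline{\cM_\cQ}$. Our theorems thus apply to $\cM_\cQ$ for countable $\cQ$ and to $\overline{\cM_\cQ}$ for finite $\cQ$.

We use the standard properties of semialgebraic sets \cite{vdD}. Dimensions of such sets are real dimensions. Typical cones are closed and semialgebraic. The scalar pairs $(\lambda,\mu)\in G$ with $|\lambda\mu|=1$ act trivially, so
\begin{equation}\label{eq:dim}
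\dim\overline{GW}\le 4n^2-3 .
\end{equation}
Every extreme element of the cone generated by $\cQ$ lies in $\cO_\cQ$.

The next lemma uses the argument of \cite[Lemmas 11 and 12]{JSS}. Consider the chain
\begin{equation}\label{eq:chain}
\SP_1\subset\dots\subset\SP_n=\cP_n\subset\dots\subset\cP_1,
\end{equation}
and write $\cA_+$ for the successor of a member $\cA\ne\cP_1$.

\begin{lemma}\label{lem:dich}
Let $\cK$ be typical, and let $\cA,\cB\neq\cP_1$ be members of the chain.
\begin{enumerate}[(a)]
\item Either $\cK\subseteq\cA\vee\cB^\Gamma$ or $\cK\supseteq\cA_+\cap\cB_+^\Gamma$.
\item Either $\cK\subseteq\cA\vee\cP_2^\Gamma$ or $\cK\supseteq\cA_+$. Either $\cK\subseteq\cP_2\vee\cB^\Gamma$ or $\cK\supseteq\cB_+^\Gamma$.
\end{enumerate}
If $\cK$ is built from a subchain containing $\SP_1$ and $\cP_1$, the same statements hold for that subchain.
\end{lemma}
\begin{proof}
Each alternative holds for the members of the chain and their transposes, and is preserved by sums and intersections. Transposition commutes with both operations.
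\end{proof}

\section{Untypical Mapping Cones in Every Dimension}\label{sec:all}

Part (a) of the following theorem extends \cite[Theorem 6]{JSS}. Part (c) extends \cite[Theorem 16]{JSS}, which concerns unextendible product bases in $\C^3\otimes\C^3$.

\begin{thm}\label{thm:all}
Let $n\ge3$, and let $\cK$ be generated by a countable set $\cQ\subseteq\cP_1$. Then $\cK$ is untypical in each of the following cases:
\begin{enumerate}[(a)]
\item $\cQ$ contains an atomic map;
\item $\cQ\subseteq\cP_2$ and $\cQ\not\subseteq\CP$;
\item $\cQ\not\subseteq\SP_1$, and $\cK$ contains neither $\SP_2$ nor $\SP_2\circ t$.
\end{enumerate}
In particular, $\cP_k$ is not countably generated for any $1\le k<n$.
\end{thm}

Case (c) includes every countable set of PPT maps that are not all superpositive. We treat the three cases in turn.

\subsection{Sets Containing an Atomic Map}

We need many inequivalent extreme positive maps. Take indices modulo $n$, and let $\mathbf 1=(1,\dots,1)$. Let $H$ be a Hermitian circulant matrix with $H\mathbf 1=-\mathbf 1$ whose other eigenvalues $h_1,\dots,h_{n-1}$ are positive and satisfy $\sum_j1/h_j=1$. Put
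\[
W_H(x,y)=z^*Hz+\sum_i|x_i|^2|y_{i+1}|^2,\qquad z_i=x_i\bar y_i .
\]
Up to transposition, equal $h_j$ give the generalized Choi map of \cite{TT88}. For $n=3$, maps of this kind were studied in \cite{HK12}.

\begin{lemma}\label{lem:choi}
The form $W_H$ is an extreme element of $\cP_1$.
\end{lemma}
\begin{proof}
\emph{Positivity.} By the arithmetic--geometric mean inequality, it suffices to show that $z^*Hz+n\prod_i|z_i|^{2/n}\ge0$. This is clear if $z^*Hz\ge0$. Otherwise we may scale so that $z=\mathbf 1+v$, with $v\perp\mathbf 1$ and $s^2:=v^*Hv/n<1$. Cauchy--Schwarz in the Fourier basis gives $|v_i|\le s$. The function $\log(1+\cdot)$ lies above its chord on $[-s,s]$, and $\sum\re v_i=0$. Hence
\[
\sum_i\log|z_i|\ge\sum_i\log(1+\re v_i)\ge\tfrac n2\log(1-s^2).
\]
Thus $n\prod_i|z_i|^{2/n}\ge n(1-s^2)=-z^*Hz$.

\emph{Extremality.} Let $0\le V\le W_H$, and let $c(ij|i'j')$ be the coefficient of $x_iy_j\bar x_{i'}\bar y_{j'}$ in $V$. Call $e_i+e_j-e_{i'}-e_{j'}$ the weight of this monomial. The coefficients satisfy two constraints.
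\begin{enumerate}[(i)]
\item If $c(ij|i'j')\ne0$, then the indices $i,i'$ can be matched with $j,j'$ so that each $y$-index exceeds its partner by $0$ or $1$. Indeed, $V$ is bounded by a multiple of $\sum_{j-i\in\{0,1\}}|x_iy_j|^2$. Rescaling the coordinates shows that the exponent of $|x_ix_{i'}y_jy_{j'}|$ lies in the convex hull of the exponents in this sum.
\item Among monomials of a fixed weight, the coefficients with a prescribed index in a prescribed position sum to zero. Indeed, $V$ and its first derivatives vanish at $(x,x)$ whenever all $|x_i|=1$.
\end{enumerate}

We claim that only weight zero occurs. First suppose that $\{i,j\}\cap\{i',j'\}=\emptyset$. The monomials of this weight arise by interchanging $i,j$ or $i',j'$. If $i=j$ or $i'=j'$, their coefficients vanish by (ii). Otherwise (ii) shows that the four coefficients have equal modulus. If they were nonzero, (i) would give $\{j,j'\}=\{i+1,i'+1\}$ and $\{i,j'\}=\{j+1,i'+1\}$. Then $j=i+1$ and $i=j+1$, which is impossible for $n\geq 3$.

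The other nonzero weights are $e_a-e_b$. For $p\notin\{a,b\}$, the four coefficients of this weight involving $p$ have equal modulus by (ii), and $c(ap|bp)=0$ by (i). The remaining coefficients are $c(aa|ab)$, $c(aa|ba)$, $c(ab|bb)$ and $c(ba|bb)$, and each now vanishes by (ii). This proves the claim.

It follows that $V=z^*H'z+\sum_i\beta_i|x_i|^2|y_{i+1}|^2$ with $H'$ Hermitian. By (ii), $(H'\mathbf 1)_i=-\beta_i=-\beta_{i-1}$. So the $\beta_i$ have a common value $\beta$, and $H'\mathbf 1=-\beta\mathbf 1$.

Fix $p$. Given $z$ with $z_p=0$, take $x_p=y_p=0$, and $x_{p+j}=\varepsilon^{-j}z_{p+j}$, $y_{p+j}=\varepsilon^j$ for $0<j<n$. Letting $\varepsilon\to0$ gives $0\le z^*H'z\le z^*Hz$ on the hyperplane $z_p=0$. The matrix $H^{-1}$ has zero diagonal, so $w=H^{-1}e_p$ lies in this hyperplane and $w^*Hw=0$. Hence $H'w\in\C e_p$. Since $\mathbf 1^*H'w=-\beta\mathbf 1^*w=\beta$, we get $H'H^{-1}e_p=\beta e_p$ for every $p$. Thus $V=\beta W_H$.
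\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
If $\cK$ is typical, then Lemma~\ref{lem:dich}(a) gives $\cK=\cP_1$. There are uncountably many $W_H$, so it suffices to show that an orbit closure $\overline{GV}$ contains only finitely many.

Regard forms as tensors in $(\C^n)^{\otimes4}$. Call a tensor balanced if the Gram matrix of its slices in each of the four directions is scalar. By the Kempf--Ness theorem \cite{KN}, a balanced tensor has a closed $SL_n^4$-orbit, and two balanced tensors in the same orbit are related by $SU(n)^4$. Recall also that invariant polynomials separate closed orbits. The tensor $W_H$ is fixed when the same diagonal unitary or cyclic shift is applied to $x$ and $y$. It is therefore balanced, by Schur's lemma.

Suppose that $W_H=\lim c_mg_mV$, with $c_m>0$ and $g_m\in SL_n\times SL_n$. Some homogeneous invariant of positive degree is nonzero at $W_H$. Hence $c_m$ tends to some $c>0$, and all invariants agree at $W_H/c$ and $V$. So if $W_H,W_{H'}\in\overline{GV}$, these tensors are unitarily equivalent up to a positive factor. The Hermitian matrices of $W_H^\Gamma$ and $W_{H'}^\Gamma$ then have proportional singular values. The nonzero singular values of $W_H^\Gamma$ are $1$, repeated $n+1$ times, and the numbers $h_j>1$. Hence the circulant matrices $H$ and $H'$ have the same spectrum, which leaves finitely many choices.
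\end{proof}

\subsection{Sets of 2-Positive Maps}

Fix $2\le r<n$. We study $\cP_r$ near Tomiyama's map $X\mapsto r\Tr(X)I-X$ \cite{Tom85}, whose form is
\[
T_r[X]=r\|X\|^2-|\Tr X|^2 .
\]
Norms are Hilbert--Schmidt norms. Lagrange's identity gives
\begin{equation}\label{eq:tomiyama}
T_r^\Gamma(x,y)=(r-1)|x|^2|y|^2+\sum_{i<j}|x_iy_j-x_jy_i|^2 ,
\end{equation}
so $T_r$ is an interior point of $\SP_2^\Gamma$, by Lemma~\ref{lem:basic}(b). Let $\ell(W)$ be the unitarily invariant average of $W[Y]$ over the orthogonal projections $Y$ of rank $r$. Then $\ell(T_r)=0$.

\begin{lemma}\label{lem:growth}
There is a constant $c$ such that $\dist(W,\R T_r)^2\le c\|W\|\,\ell(W)$ for all $W\in\cP_r$.
\end{lemma}
\begin{proof}
Regard $W$ as a self-adjoint operator on $M_n$. It is positive semidefinite on $M_nY$ and on $YM_n$, so Cauchy--Schwarz gives
\[
\|W(Y)Y\|^2+\|YW(Y)\|^2\le 2\|W\|\,W[Y].
\]
The average of the left side is a positive semidefinite quadratic form in $W$. It suffices to show that its kernel is $\R T_r$.

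Suppose that $W(Y)Y=YW(Y)=0$ for all $Y$. Let $e,f,v$ be orthonormal. Since $1\le r-1\le n-2$, there is a projection $Y'$ of rank $r-1$ with $Y'v=v$ and $Y'e=Y'f=0$. The matrix
\[
D=W(ee^*-ff^*)=W(Y'+ee^*)-W(Y'+ff^*)
\]
satisfies $Dv=0$, $v^*D=0$ and $e^*Df=f^*De=0$. As $v$ is arbitrary, $D$ is a combination of $ee^*$ and $ff^*$.

Let $E_1,\dots,E_n$ be the projections onto an orthonormal basis, and write $W(E_i-E_j)=\alpha_{ij}E_i-\alpha_{ji}E_j$. Summing around a triple of indices shows that $\alpha_{ij}=\alpha_i$ is independent of $j$. Hence $W(E_i)=\alpha_iE_i+N$ for a single matrix $N$. The equations $W(Y)Y=0$ for diagonal $Y$ give $rN=-\sum\alpha_iE_i$, so $W(I)=(1-n/r)\sum\alpha_iE_i$. Thus $W(I)$ is diagonal in every orthonormal basis and is scalar. The $\alpha_i$ therefore equal one constant $\alpha$, independent of the basis, and $W=(\alpha/r)T_r$.
\end{proof}

\begin{prop}\label{prop:accum}
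The form $T_r$ is a limit of extreme elements of $\cP_r$ that lie outside $GT_r$.
\end{prop}
\begin{proof}
Suppose not. The orbit $GT_r$ is semialgebraic and homogeneous, so it is an embedded submanifold. Let $L$ be its tangent space at $T_r$. Then $T_r\in L$ and $\dim L\le4n^2-3$. We claim that for some $c'$,
\begin{equation}\label{eq:tangent}
\dist(W,L)\le c'\,\ell(W)\qquad(W\in\cP_r).
\end{equation}
By sublinearity it is enough to check extreme $W$ of norm one. Those near $\hat T=T_r/\|T_r\|$ lie in the orbit, so $\dist(W,L)=O(\|W-\hat T\|^2)=O(\ell(W))$ by Lemma~\ref{lem:growth}. For the others, that lemma bounds $\ell(W)$ away from zero. This proves \eqref{eq:tangent}.

Let $S$ be any antisymmetric operator on the real Hilbert space of Hermitian $n\times n$ matrices, extended complex-linearly to $M_n$. For small real $\varepsilon$, the operator $B=1+i\varepsilon S$ is positive definite, and $\langle Y,BY\rangle=\|Y\|^2$ for Hermitian $Y$. If $X$ has rank at most $r$, choose a projection $Y$ of rank $r$ with $YX=X$. Then
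\[
|\Tr X|^2=|\langle Y,X\rangle|^2\le\langle Y,BY\rangle\langle X,B^{-1}X\rangle=r\langle X,B^{-1}X\rangle .
\]
So $W_\varepsilon[X]=r\langle X,B^{-1}X\rangle-|\Tr X|^2$ defines an element of $\cP_r$. We have $W_\varepsilon=T_r-ir\varepsilon S+O(\varepsilon^2)$ and $\ell(W_\varepsilon)=O(\varepsilon^2)$. By \eqref{eq:tangent}, $iS\in L$. Hence $\dim L\ge n^2(n^2-1)/2\ge4n^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Suppose that $\cK$ is typical. Choose $2\le r<n$ with $\cK\subseteq\cP_r$ and $\cK\not\subseteq\cP_{r+1}$. Lemma~\ref{lem:dich}(a) gives $\cK\supseteq\cP_r\cap\SP_2^\Gamma$. By \eqref{eq:tomiyama}, the cones $\cK$ and $\cP_r$ coincide near $T_r$, and so have the same extreme elements there.

Call a form strictly positive if it is positive and has no zeros. A strictly positive $W\in\overline{GV}$ lies in $GV$. To see this, let $V(A_mx,B_my)\to W$ with $A_m,B_m$ invertible. Then $V$ is strictly positive, so $\|A_m\|\|B_m\|$ is bounded. After rescaling and passing to a subsequence, $A_m$ and $B_m$ converge. The limits are invertible because $W$ has no zeros.

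The strictly positive extreme elements of $\cK$ therefore form countably many orbits. They form a semialgebraic set, and a semialgebraic equivalence relation has a semialgebraic set of representatives \cite[Chapter 6]{vdD}. So there are only finitely many orbits. Each is closed in the open set of strictly positive forms, which contains $T_r$. This contradicts Proposition~\ref{prop:accum}.
\end{proof}

\subsection{Rigid PPT Maps}

\begin{defn}
A nonzero form $\tau\in\SP_2\cap\SP_2^\Gamma$ is \emph{rigid} if, whenever $\tau=P+Q$ with $P\in\cP_2$ and $Q\in\cP_2^\Gamma$, both $P$ and $Q$ are multiples of $\tau$.
\end{defn}

We need a supply of rigid forms, both here and in Section~\ref{sec:large}. We use PPT forms of rank $2u-2$ on $\C^u\otimes\C^u$. Extreme states of this rank were constructed in \cite{CD}. The device of combining dependent squares with one negative coefficient is taken from Blekherman \cite{Ble}; see \cite{HM} for $u=3$. The count of critical points by bounded regions goes back to Varchenko \cite{Var}.

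\begin{lemma}\label{lem:rigid}
For $u\ge3$, the set of rigid forms on $\C^u\otimes\C^u$ has dimension at least $5u^2-2u-2$.
\end{lemma}
\begin{proof}
Let $\xi_0,\dots,\xi_{2u-1}$ be generic real linear forms on $\C^u$. Choose real linear forms $\eta_\mu$ so that $y\mapsto(\eta_\mu(y))_\mu$ is an isomorphism from $\C^u$ onto the space of linear relations among the $\xi_\mu$. This correspondence is symmetric, so the $\eta_\mu$ may also be taken generic. Any $u$ of the $\xi_\mu$, and any $u$ of the $\eta_\mu$, are independent.

The products $\zeta_\mu=\xi_\mu(x)\eta_\mu(y)$ satisfy $\sum\zeta_\mu=0$. This is their only relation, since any two of them can be made the only nonzero ones. For positive weights $w_1,\dots,w_{2u-1}$ with sum $1$, put
\[
\tau=\sum_{\mu\ge1}\frac{|\zeta_\mu|^2}{w_\mu}-|\zeta_0|^2
=\sum_{1\le\mu<\nu}w_\mu w_\nu\Big|\frac{\zeta_\mu}{w_\mu}-\frac{\zeta_\nu}{w_\nu}\Big|^2 .
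\]
Then $\tau=\tau^\Gamma\in\SP_2$. Let $R$ be the span of the differences in the last sum. It has dimension $2u-2$ and is determined by $\tau$.

\emph{Step 1: the zeros.} At a zero of $\tau$ with $\zeta_0=0$, all $2u$ products would vanish, which is impossible. The zero set in $\mathbb P^{u-1}\times\mathbb P^{u-1}$ thus misses a hyperplane section, and is finite.

The hyperplanes $\xi_\mu=0$, $\mu\geq1$, cut out $\binom{2u-2}{u-1}$ bounded regions in the real affine space $\xi_0=-1$. In each region, let $x$ maximize $\sum w_\mu\log|\xi_\mu|$. Then $\xi_0+\sum_{\mu\ge1} w_\mu\xi_\mu/\xi_\mu(x)=0$, so there is a real $y$ with $\zeta_\mu(x,y)=w_\mu$ for all $\mu\ge1$. This gives $\binom{2u-2}{u-1}$ real zeros. That number is the degree of the Segre variety, so by B\'ezout's theorem these are all the zeros and they are simple. The coordinate ring of the Segre variety is Cohen--Macaulay \cite{HE}. Its quotient by $R$ is therefore Cohen--Macaulay and generically reduced, hence reduced. Thus every bilinear form vanishing at the zeros belongs to $R$.

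\emph{Step 2: rigidity.} Let $\tau=P+Q$ as in the definition. By Step 1 and Lemma~\ref{lem:basic}(a), both $P$ and $P^\Gamma=\tau-Q^\Gamma$ are Hermitian forms in elements of $R$. Write $P=\sum h_{\mu\nu}\bar\zeta_\mu\zeta_\nu$ and $P^\Gamma=\sum h'_{\mu\nu}\bar\zeta_\mu\zeta_\nu$ with $\mu,\nu\ge1$. Then $hw=0$, and polarization gives
\begin{equation}\label{eq:polar}
\sum h_{\mu\nu}\,\xi_\mu(x')\xi_\nu(x)\eta_\mu(y')\eta_\nu(y)
=\sum h'_{\mu\nu}\,\xi_\mu(x')\xi_\nu(x)\eta_\mu(y)\eta_\nu(y').
\end{equation}
Fix two nonzero indices. Let $y=y'\neq0$ annihilate the $\eta$'s of $u-1$ other nonzero indices, and let $x,x'$ range over the plane annihilated by the $\xi$'s of the remaining $u-2$. Then \eqref{eq:polar} shows that $h$ and $h'$ agree on the two chosen indices. So $h=h'$. Exchanging the roles of $x$ and $y$ gives $h=(h')^{T}$. Thus $h$ is symmetric, and \eqref{eq:polar} becomes
\begin{equation}\label{eq:wedge}
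\sum_{\mu<\nu}h_{\mu\nu}(\xi_\mu\wedge\xi_\nu)\otimes(\eta_\mu\wedge\eta_\nu)=0 .
\end{equation}

Now fix three nonzero indices $i,j,k$, and split the other nonzero indices into sets $I,J$ of size $u-2$. Restrict to the planes $\{\xi_\mu=0:\mu\in I\}$ and $\{\eta_\mu=0:\mu\in J\}$. After choosing coordinates and rescaling $\xi_\alpha,\eta_\alpha$ reciprocally, we have $\xi_0=x_2$ and $\xi_\alpha=x_1+t_\alpha x_2$ for $\alpha=i,j,k$. Then $\eta_i+\eta_j+\eta_k=0$, and \eqref{eq:wedge} reads
\[
(h_{ij}-h_{ki})(t_j-t_i)+(h_{jk}-h_{ki})(t_k-t_j)=0 .
\]
The ratio $(t_j-t_i)/(t_k-t_j)$ is, up to sign, a cross-ratio of $\xi_0,\xi_i,\xi_j,\xi_k$ on the first plane. Since $u\ge3$, it is a nonconstant function of that plane. By genericity it changes when $I$ and $J$ are interchanged. Hence $h_{ij}=h_{jk}=h_{ki}$. All off-diagonal entries of $h$ are thus equal, and $hw=0$ determines the diagonal. So $P\in\R\tau$.

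\emph{Step 3: the dimension.} The space $R$ contains no nonzero product $\phi(x)\psi(y)$. Otherwise, since the zeros are real, it would also contain $\phi(x)\overline{\psi(\bar y)}$. Then $\tau-\varepsilon|\phi\psi|^2\in\CP^\Gamma$ for small $\varepsilon>0$, contradicting rigidity. The projective variety of products in $R+\C\zeta_0$ therefore misses a hyperplane, and is finite.

It follows that $\tau$ and the line $\R\zeta_0$ determine all the lines $\R\zeta_\mu$ up to finitely many choices. The relation $\sum\zeta_\mu=0$ and $\tau$ then determine $w$, and the $\zeta_\mu$ up to a common sign. The data $(\xi,\eta,w)$ have $3u^2+2u-2$ parameters. The line $\R\zeta_0$ accounts for at most $2u-2$, and reciprocal rescalings of $\xi_\mu,\eta_\mu$ for $2u$. So the forms $\tau$ constructed above fill a set of dimension at least $3u^2-2u$.

Finally, $G$ preserves rigidity. Suppose that $\tau$ and $\tau(Ax,By)$ both belong to this set. The functions $|\eta_\mu|^2$ are independent, by genericity and the inequality $2u\le u(u+1)/2$. So each $|\xi_\mu(Ax)|^2$ is a combination of the functions $\tau(Ax,By)$ with $y$ fixed, and is invariant under $x\mapsto\bar x$. Thus each $\xi_\mu\circ A$ is a multiple of a real form. Since the $\xi_\mu$ contain a projective frame, $A$ is a multiple of a real matrix. The same holds for $B$. Applying $G$ therefore adds at least $4u^2-2(u^2+1)$ dimensions, for a total of $5u^2-2u-2$.
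\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(c)]
If $\cK$ is typical, then Lemma~\ref{lem:dich} with $\cA=\cB=\SP_1$ gives
\[
\SP_2\cap\SP_2^\Gamma\subseteq\cK\subseteq\cP_2\cap\cP_2^\Gamma .
\]
Every rigid form on $\C^n\otimes\C^n$ is then extreme in $\cK$. Since $5n^2-2n-2>4n^2-3$, this contradicts \eqref{eq:dim}.
\end{proof}

\section{Typical Mapping Cones in Large Dimension}\label{sec:large}

By \cite[Proposition 5]{JSS}, the cone $\SP_k\vee(\SP_l\circ t)$ is generated by $\Ad_U$ and $\Ad_V\circ t$, where $U$ and $V$ have ranks $k$ and $l$. We now prove a converse.

\begin{thm}\label{thm:large}
There is an absolute constant $C$ with the following property. Let $\cK$ be a countably generated typical cone on $M_n$. Let $k,l\le n$ be maximal with $\SP_k\subseteq\cK$ and $\SP_l\circ t\subseteq\cK$, and put $\mathcal D=\SP_k\vee(\SP_l\circ t)$.
\begin{enumerate}[(a)]
\item If $n\ge C\max(k,l)$, then $\cK=\mathcal D$.
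\item If $\cK$ is built from $\CP$ and the cones $\SP_j,\cP_j$ with $j\le s$, where $s\geq1$ and $n\ge Cs^2$, then $\cK=\mathcal D$.
\item In all cases, $\Ad_A\circ\Phi$ and $\Phi\circ\Ad_A$ belong to $\mathcal D$ whenever $\Phi\in\cK$ and $A$ has rank at most $\sqrt{n/C}$.
\end{enumerate}
\end{thm}

The proof gives $C=32000$, which we have not tried to optimize. If $\cK\neq\mathcal D$, then $\cK$ contains an intersection $\cA_+\cap\cB_+^\Gamma$. We glue a form of small dimension from this intersection to an arbitrary rigid form of large dimension. The gluing prevents the rigid form from being decomposed in $\cK$, and there are too many rigid forms for \eqref{eq:dim}. We first exclude the cones that contain some $\cP_r$ with $r$ small.

\subsection{Cones Containing the $r$-Positive Maps}

\begin{lemma}\label{lem:codim}
If $V\in\cP_2\setminus\CP$, then the zeros of $V$ form a complex subvariety of $\mathbb P^{n-1}\times\mathbb P^{n-1}$ of codimension at least $3$.
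\end{lemma}
\begin{proof}
The zeros form a variety by Lemma~\ref{lem:basic}(a). Choose $j\ge2$ with $V\in\cP_j\setminus\cP_{j+1}$, and subspaces $E,F$ of dimension $j+1$ such that $V$ takes a negative value on $E\otimes F\cong M_{j+1}$. The open subset of $M_{j+1}$ where $V<0$ consists of invertible matrices. If $z\in E\otimes F$ were a zero, this set would be invariant under translation by $\C z$. Then $\det(X+\lambda z)$ would be independent of $\lambda$ for an open set of $X$, forcing $z=0$.

The zero variety thus misses a product $\mathbb P^2\times\mathbb P^2$ of linear subspaces. Every subvariety of codimension at most $2$ meets such a product. Indeed, its cohomology class is a nonzero polynomial of degree at most $2$ in the two hyperplane classes, and remains nonzero on $\mathbb P^2\times\mathbb P^2$.
\end{proof}

\begin{prop}\label{prop:join}
If $r\ge2$ and $n\ge20r$, then no countably generated cone $\cK$ satisfies $\cP_r\subseteq\cK\subseteq\cP_2\vee\cP_2^\Gamma$.
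\end{prop}
\begin{proof}
Suppose that a countable set $\cQ$ generates such a cone. Put $\gamma_\lambda=(1,\lambda,\dots,\lambda^{n-1})$ for $\lambda\in\C$. The vectors $\gamma_\lambda\otimes\gamma_\lambda$ span a space $L_0$ of dimension $2n-1$, while the vectors $\gamma_\lambda\otimes\bar\gamma_\lambda$ span $M_n$. By Lemma~\ref{lem:basic}(a), an element of $\cP_2^\Gamma$ vanishing at every $\gamma_\lambda\otimes\gamma_\lambda$ is zero. So an element of $\cK$ vanishing at these vectors is $2$-positive.

Let $m=(n-r)^2-2n$, and choose any nonzero product vectors $z_1,\dots,z_m$. Let $\pi$ be the orthogonal projection whose kernel is spanned by $L_0$ and the $z_i$. Its rank exceeds $r(2n-r)$, the complex dimension of the variety of matrices of rank at most $r$. The image of this variety is therefore not dense in the range of $\pi$. For a suitable unit vector $w$ in that range and some $\delta>0$, the form
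\[
W[X]=(1-\delta)\|\pi X\|^2-|\langle w,X\rangle|^2
\]
lies in $\cP_r\setminus\CP$. Write $W$ as a sum of elements of $\cO_\cQ$. All the summands are $2$-positive and vanish at the $z_i$, and one of them is not completely positive.

Thus every $m$-tuple of points of $\mathbb P^{n-1}\times\mathbb P^{n-1}$ lies in the zero set of some element of $\cO_\cQ\cap(\cP_2\setminus\CP)$. Lemma~\ref{lem:codim} and \eqref{eq:dim} give
\[
m(4n-4)\le 4n^2-3+m(4n-10).
\]
So $6m<4n^2$. But $n\ge20r\ge40$ implies $m\ge0.85n^2$.
\end{proof}

\subsection{Gluing Positive Maps}

The next lemma adds one dimension to each factor while staying in the same member of the chain \eqref{eq:chain}.

\begin{lemma}\label{lem:extend}
Let $\cA$ be $\SP_k$ or $\cP_k$ with $k\ge2$. Let $W\in\cA$, and let $z=e\otimes f\neq0$. Let $\phi_i(x)$ and $\psi_j(y)$ be bases of the linear forms vanishing at $e$ and at $f$, respectively. For large $M$, the form
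\[
W[x\otimes y+pq\,z]+M\Big(\sum_i|\phi_iq|^2+\sum_j|p\psi_j|^2\Big)
\]
in the variables $(x,p)$ and $(y,q)$ belongs to $\cA$.
\end{lemma}
\begin{proof}
For $\cA=\SP_k$, it suffices to take $W=|g|^2$ with $g$ of rank at most $k$. The first term is $|g+g(z)pq|^2$, which lies in $\SP_k$ if $g(z)=0$ or $g$ has rank one. Otherwise $g-g(x,f)g(e,y)/g(z)$ is nonzero, has rank one less than $g$, and vanishes when $x=e$ or $y=f$. We can therefore write $g=g_1+\phi\psi$, where $g_1$ has rank at most $k-1$ and $\phi(e)=\psi(f)=0$. Now
\[
g+g(z)pq\pm\big(\phi q+g(z)p\psi\big)=g_1+\big(\phi\pm g(z)p\big)(\psi\pm q),
\]
and Lemma~\ref{lem:basic}(c) applies.

For $\cA=\cP_k$, evaluate the form at a matrix $\left(\begin{smallmatrix}X&b\\c^T&d\end{smallmatrix}\right)$ of rank at most $k$. The first term is $W[X+dz]$, which is nonnegative if $d=0$. If $d\ne0$, write $X+dz=S+F$, where
\[
S=X-bc^T/d,\qquad F=bc^T/d+d\,ef^T .
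\]
The Schur complement $S$ has rank at most $k-1$. Let $F=s_1u_1v_1^*+s_2u_2v_2^*$ be a singular value decomposition. Taking second exterior powers gives $s_1s_2=\|b\wedge e\|\,\|c\wedge f\|$. Put $N=\sqrt{s_1s_2}\,(u_1v_2^*+u_2v_1^*)$. Then $F\pm N$ have rank at most one, so
\[
W[X+dz]+W[N]=\tfrac12W[S+F+N]+\tfrac12W[S+F-N]\ge0 .
\]
Hence $W[X+dz]\ge-\|W\|(\|b\wedge e\|^2+\|c\wedge f\|^2)$. The second term of the form compensates for this when $M$ is large.
\end{proof}

\begin{prop}\label{prop:glue}
Let each of $\cA,\cB$ be a cone $\SP_j$ or $\cP_j$ with $j\ge2$. Let $\sigma,\tau\in\cA\cap\cB^\Gamma$ be forms on $\C^a\otimes\C^a$ and $\C^u\otimes\C^u$. Let $z_0,z_1,\dots,z_m$ be product vectors with $\tau[z_0]=1$ and $\sigma[z_\nu]=1$ for $\nu\ge1$. Put $\C^n=\C^a\oplus\C^u\oplus\C^{2m}$. There is a form $W\in\cA\cap\cB^\Gamma$ on $\C^n\otimes\C^n$ such that:
\begin{enumerate}[(a)]
\item $W$ restricts to $\sigma$ on $\C^a\otimes\C^a$ and to $\tau$ on $\C^u\otimes\C^u$;
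\item if $W=P+Q$ with $P\in\cP_2$ and $Q\in\cP_2^\Gamma$, then $P[z_\nu]=P[z_0]$ and $Q[z_\nu]=Q[z_0]$ for all $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a connecting form.} On $\C^2\otimes\C^2$, put
\[
\omega(s,s';v,v')=|sv+s'v'|^2+|sv'+s'v|^2=\tfrac12|s_+v_+|^2+\tfrac12|s_-v_-|^2,
\]
where $s_\pm=s\pm s'$ and $v_\pm=v\pm v'$. Then $\omega^\Gamma=\omega$. Suppose that $\omega=P+Q$ with $P\in\cP_2$ and $Q\in\cP_2^\Gamma$. By Lemma~\ref{lem:basic}(a), $P$ is a Hermitian form in $s_+v_+,s_-v_-$, and $Q$ is a Hermitian form in $s_+\bar v_+,s_-\bar v_-$. Their cross terms cannot cancel, so $P$ is a combination of $|s_+v_+|^2$ and $|s_-v_-|^2$. In particular, $P$ takes the same value at all four standard product basis vectors.

\emph{Step 2: the blocks.} Write $z_\nu=e_\nu\otimes f_\nu$. Use coordinates $(x,\tilde x,p_\nu,p'_\nu)$ on the first copy of $\C^n$, and $(y,\tilde y,q_\nu,q'_\nu)$ on the second. The \emph{blocks} are $\C^a\otimes\C^a$, $\C^u\otimes\C^u$, and the following three copies of $\C^2\otimes\C^2$ for each $\nu\ge1$:
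\begin{equation}\label{eq:blocks}
(e_\nu,p_\nu;\,f_\nu,q_\nu),\qquad(p_\nu,p'_\nu;\,q_\nu,q'_\nu),\qquad(e_0,p_\nu;\,f_0,q'_\nu).
\end{equation}
Here we list bases of the two factors, and a coordinate stands for its basis vector. For $\nu\geq1$, put $\alpha_\nu(x)=\sigma[z_\nu,x\otimes f_\nu]$ and $\beta_\nu(y)=\sigma[z_\nu,e_\nu\otimes y]$. Define $\alpha_0(\tilde x)$ and $\beta_0(\tilde y)$ in the same way from $\tau$ and $z_0$. With $\omega_0=\omega-|sv|^2-|s'v'|^2$, let
\begin{align*}
W_*={}&\sigma(x,y)+\tau(\tilde x,\tilde y)\\
&+\sum_{\nu=1}^m\big(\omega_0(\alpha_\nu,p_\nu;\beta_\nu,q_\nu)+\omega(p_\nu,p'_\nu;q_\nu,q'_\nu)+\omega_0(\alpha_0,p_\nu;\beta_0,q'_\nu)\big).
\end{align*}
This form restricts to $\sigma$ and $\tau$ on the first two blocks, and to $\omega$ on each block in \eqref{eq:blocks}. These three blocks link $z_\nu$ to $p_\nu\otimes q_\nu$, then to $p_\nu\otimes q'_\nu$, and then to $z_0$. By Step 1, any $W$ that agrees with $W_*$ on all blocks satisfies (a) and (b). It remains to find such a $W$ in $\cA\cap\cB^\Gamma$.

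\emph{Step 3: correction outside the blocks.} Call a product $\phi\psi$ of linear forms on the two factors \emph{free} if it vanishes on every block. Let $\cN$ be the space of Hermitian forms in the free products $\phi\psi$, and $\cN'$ the space of Hermitian forms in the corresponding functions $\phi\bar\psi$. Choose finitely many free products so that both the $\phi\psi$ and the $\phi\bar\psi$ span their respective spaces, and let $\Pi$ be the sum of their squared moduli. The elements of $\cN$ and $\cN'$, including $\Pi$, vanish on all blocks. Define
\begin{align*}
W_1={}&\sigma\Big[x\otimes y+\sum_\nu(p_\nu q_\nu+p'_\nu q'_\nu)z_\nu\Big]
+\tau\Big[\tilde x\otimes\tilde y+\sum_\nu(p_\nu q'_\nu+p'_\nu q_\nu)z_0\Big]\\
&+\sum_\nu\big(|\alpha_\nu q_\nu+p_\nu\beta_\nu|^2+|\alpha_0q'_\nu+p_\nu\beta_0|^2\big).
\end{align*}

We first show that $W_1+M\Pi\in\cA$ for large $M$. Apply Lemma~\ref{lem:extend} repeatedly to $\sigma$. For each $\nu$, adjoin $(p_\nu,q_\nu)$ at $z_\nu$, and then adjoin $(p'_\nu,q'_\nu)$ at $p_\nu\otimes q_\nu$. All the additional squares are squares of free products, and later steps leave them unchanged. Treat $\tau$ in the same way, adjoining $(p_\nu,q'_\nu)$ at $z_0$ and then $(p'_\nu,q_\nu)$ at $p_\nu\otimes q'_\nu$. The last sum in $W_1$ belongs to $\SP_2$. Lemma~\ref{lem:basic}(b) allows the additional squares to be replaced by $M\Pi$.

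Next we show that $N':=W_*-W_1$ lies in $\cN'$. A term $\re(\phi\psi\,\overline{\phi'\psi'})$ lies in $\cN'$ whenever $\phi\psi'$ and $\phi'\psi$ are free. Also, $\sigma[z_\nu,x\otimes y]-\alpha_\nu\beta_\nu$ is a sum of products $\phi(x)\psi(y)$ with $\phi(e_\nu)=\psi(f_\nu)=0$. In the expansion of the first term of $W_1$, the following therefore lie in $\cN'$:
\begin{itemize}
\item the cross terms between different indices $\nu$;
\item the terms $2\re\big(\overline{p'_\nu q'_\nu}\,\sigma[z_\nu,x\otimes y]\big)$;
\item the terms $2\re\big(\overline{p_\nu q_\nu}\,(\sigma[z_\nu,x\otimes y]-\alpha_\nu\beta_\nu)\big)$.
\end{itemize}
The same applies to the second term of $W_1$, with $q_\nu$ and $q'_\nu$ interchanged. Removing all these terms leaves exactly $W_*$.

The form $W_*^\Gamma$ is obtained from $\sigma^\Gamma$, $\tau^\Gamma$ and the vectors $e_\nu\otimes\bar f_\nu$ by the same formula as $W_*$. The preceding argument therefore also gives $W_*=W_2+N$, where $N\in\cN$ and $W_2+M\Pi\in\cB^\Gamma$ for large $M$. Put
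\begin{align*}
W=W_*-N-N'+2M\Pi&=(W_1+M\Pi)+(M\Pi-N)\\
&=(W_2+M\Pi)+(M\Pi-N').
\end{align*}
For large $M$, Lemma~\ref{lem:basic}(b) shows that the first line lies in $\cA$ and the second in $\cB^\Gamma$.
\end{proof}

\subsection{Separating Consecutive Cones}

Each product vector used in Proposition~\ref{prop:glue} costs two dimensions. We therefore want to distinguish $\cA$ from $\cA_+$ using few of them.

\begin{defn}
A \emph{test} for $\cA$ consists of a form $\sigma\in\cA_+\cap\SP_2^\Gamma$ on $\C^a\otimes\C^a$ and product vectors $z_1,\dots,z_m$ with $\sigma[z_\nu]=1$, such that no $P\in\cA$ with $P\le\sigma$ takes a common positive value at all the $z_\nu$. Its \emph{size} is $a+2m$.
\end{defn}

PPT states whose Schmidt number is much larger than that of their partial transpose were found in \cite{HLLM}; see also \cite{Park}. The first form below adapts the two-block idea of \cite{HLLM} so that only linearly many values need to be checked.

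\begin{lemma}\label{lem:tests}
For $k\ge1$, the cone $\SP_k$, with successor $\SP_{k+1}$, has a test of size at most $800k$. For $r\ge2$, the cone $\cP_{r+1}$, with successor $\cP_r$, has a test of size at most $25r^2$.
\end{lemma}
\begin{proof}
For a plane $E$ spanned by two basis vectors, choose $16$ product vectors whose values determine any Hermitian form on $E\otimes E$. Discard those that are zeros of $\sigma$, and normalize the rest. If $0\le P\le\sigma$ and $P$ has the value $c$ at each remaining vector, then $P=c\sigma$ on $E\otimes E$. We say that these vectors \emph{check} $E$.

For $\cP_{r+1}$, take $\sigma=T_r$ on $M_{r+1}$, which lies in $\cP_r\cap\SP_2^\Gamma$, and check every coordinate plane. A common value $c>0$ would give $P[I]=c\,T_r[I]<0$, which is impossible for $P\in\cP_{r+1}$. The size is at most $(r+1)(16r+1)\le25r^2$.

For $\SP_k$, let $b=2k+2$. Use variables $(x,x')$ and $(y,y')$ in $\C^b\oplus\C^b$, with basis vectors $e_i,e'_i$. Put $g_i=x_iy_i$, $g'_i=x'_iy'_i$ and $d_i=g_i-g'_i$, and let
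\[
\sigma=2\re\Big(\sum_ig_i\,\overline{\sum_jg'_j}\Big)+M\sum_i|d_i|^2+M'\big(|x|^2|y'|^2+|x'|^2|y|^2\big).
\]
We choose first $M$ and then $M'$ large. Since $g_i\overline{g'_j}=(x_i\overline{y'_j})\,\overline{(x'_j\bar y_i)}$, Lemma~\ref{lem:basic}(b) gives $\sigma\in\SP_2^\Gamma$.

Put $f_1=\sum_{i\le k+1}g_i+\sum_{i>k+1}g'_i$ and $f_2=\sum_i(g_i+g'_i)-f_1$. The first term of $\sigma$ equals
\[
|f_1|^2+|f_2|^2-\tfrac12|f_1-f_2|^2-\tfrac12\Big|\sum_id_i\Big|^2,
\]
and $f_1-f_2$ is a combination of the $d_i$. By Lemma~\ref{lem:basic}(b), the first two terms of $\sigma$ add up to a sum of squared moduli of $f_1$, $f_2$ and forms $\lambda d_i+\mu d_j$. Each of these bilinear forms is a sum of at most $k+1$ expressions $\lambda g_i+\mu g'_j$. Moreover,
\[
\lambda g_i+\mu g'_j\pm(\lambda x_iy'_j+\mu x'_jy_i)=(\lambda x_i\pm\mu x'_j)(y_i\pm y'_j).
\]
Lemma~\ref{lem:basic}(c) now gives $\sigma\in\SP_{k+1}$.

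Let $D_i=e_i\otimes e_i+e'_i\otimes e'_i$. Then $\sigma[D_1]=2$ and $\sigma[D_i-D_{i+1}]=0$. For each $i<b$, check the six planes spanned by two of $e_i,e'_i,e_{i+1},e'_{i+1}$. Suppose that $P=\sum|f|^2\le\sigma$ has common value $c>0$. Then $P[D_1]>0$ and $P[D_i-D_{i+1}]=0$, so some $f$ has $f(D_1)=\dots=f(D_b)\ne0$. This $f$ also vanishes at the zeros $e_i\otimes e_j$ and $e'_i\otimes e'_j$ of $\sigma$, where $i\ne j$. Its two diagonal blocks are therefore diagonal matrices with at least $b$ nonzero entries between them. One block has rank at least $k+1$, so $P\notin\SP_k$. The size is at most $2b+192b\le800k$.
\end{proof}

\begin{prop}\label{prop:sandwich}
Let $\cA,\cB$ be cones as in Lemma~\ref{lem:tests}, each having a test of size at most $n/20$. Then no countably generated cone $\cK$ on $M_n$ satisfies
\begin{equation}\label{eq:sandwich}
\cA_+\cap\cB_+^\Gamma\subseteq\cK\subseteq(\cA\vee\cP_2^\Gamma)\cap(\cP_2\vee\cB^\Gamma).
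\end{equation}
\end{prop}
\begin{proof}
Suppose that a countable set $\cQ$ generates such a cone. Let $\sigma_1,\sigma_2$ be the two test forms. Their direct sum $\sigma=\sigma_1\oplus\sigma_2^\Gamma$, on $\C^a\otimes\C^a$ say, belongs to $\cA_+\cap\cB_+^\Gamma$. Let $z_1,\dots,z_m$ be the vectors of both tests, with the second factor conjugated in the second test. Then $u:=n-a-2m\ge0.9n$.

Let $\tau$ be any rigid form on $\C^u\otimes\C^u$, and choose a product vector $z_0$ with $\tau[z_0]=1$. Proposition~\ref{prop:glue} gives a form $W\in\cK$. Write $W=\sum V_i$ with $V_i\in\cO_\cQ$, and let $\rho$ denote restriction to $\C^u\otimes\C^u$.

By \eqref{eq:sandwich}, $V_i=P_i+Q_i$ with $P_i\in\cA$ and $Q_i\in\cP_2^\Gamma$. The form $P=\sum P_i$ has a common value at $z_0,\dots,z_m$, and the first test forces this value to be zero. Rigidity makes $\rho(P)$ a multiple of $\tau$, so $\rho(P)=0$. Hence $\rho(P_i)=0$ and $\rho(V_i)\in\cP_2^\Gamma$ for each $i$. The second test shows in the same way that $\rho(V_i)\in\cP_2$. Since $\sum\rho(V_i)=\tau$, rigidity implies that each $\rho(V_i)$ is a multiple of $\tau$. At least one is nonzero.

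Thus $\rho(\cO_\cQ)$ contains every rigid form. By Lemma~\ref{lem:rigid} and \eqref{eq:dim},
\[
4n^2-3\ge5u^2-2u-2\ge4.05n^2-2n-2 .
\]
This is false for $n\ge40$. A test has size at least $3$, so our hypothesis gives $n\ge60$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $C=32000$. For (a), put $\cA=\SP_k$ and $\cB=\SP_l$. By maximality and Lemma~\ref{lem:dich}(b), the upper inclusion in \eqref{eq:sandwich} holds. If $\cK\ne\mathcal D$, then Lemma~\ref{lem:dich}(a) gives the lower inclusion. This contradicts Lemma~\ref{lem:tests} and Proposition~\ref{prop:sandwich}.

In (c), let $s$ be the rank of $A$, which we may assume is nonzero. For both (b) and (c), replacing $s=1$ by $s=2$ if necessary, we have $s\ge2$ and $n\ge8000s^2$. The tests for $\SP_1,\dots,\SP_s$ and $\cP_{s+1}$ then have size at most $n/20$. By Theorem~\ref{thm:all}(a), $\cK\subseteq\cP_2\vee\cP_2^\Gamma$. Proposition~\ref{prop:join}, applied to $\cK$ and $\cK^\Gamma$, shows that $\cK$ contains neither $\cP_s$ nor $\cP_s^\Gamma$.

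For (b), use the subchain
\[
\SP_1\subset\dots\subset\SP_s\subset\CP\subset\cP_s\subset\dots\subset\cP_1 .
\]
Let $\cA,\cB$ be its largest members with $\cA\subseteq\cK$ and $\cB^\Gamma\subseteq\cK$. Both are contained in $\CP$. If $\cK\ne\cA\vee\cB^\Gamma$, then Lemma~\ref{lem:dich} gives \eqref{eq:sandwich}, with successors taken in the subchain. These inclusions remain true when the pair $(\SP_s,\CP)$ is replaced by $(\SP_s,\SP_{s+1})$, and when $(\CP,\cP_s)$ is replaced by $(\cP_{s+1},\cP_s)$. This contradicts Proposition~\ref{prop:sandwich}. So $\cK=\cA\vee\cB^\Gamma\subseteq\mathcal D\subseteq\cK$.

For (c), use the full chain. Put $\cA=\SP_k$ if $k<s$, and $\cA=\cP_{s+1}$ otherwise. Define $\cB$ from $l$ in the same way. Then $\cK$ contains neither $\cA_+$ nor $\cB_+^\Gamma$. Lemma~\ref{lem:dich} and Proposition~\ref{prop:sandwich} give $\cK\subseteq\cA\vee\cB^\Gamma$. Composing an $s$-positive map on either side with $\Ad_A$ gives an element of $\SP_s$. These compositions therefore send $\cA$ into $\SP_k$ and $\cB^\Gamma$ into $\SP_l^\Gamma$.
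\end{proof}

\section{Single Maps and Entanglement Detection}\label{sec:single}

For a nonzero positive map $\Phi$, let $k(\Phi)$ be the largest rank of a matrix $V$ such that $\Ad_V=\Ad_A\circ\Phi\circ\Ad_B$ for some $A,B$. Put $l(\Phi)=k(\Phi\circ t)$.

\begin{cor}\label{cor:single}
Suppose that $n\ge C\max(k(\Phi),l(\Phi))$, or that $n\ge3$ and $k(\Phi)=l(\Phi)=1$. Then $\cM_{\{\Phi\}}$ is typical if and only if
\[
\Phi\in\SP_{k(\Phi)}\vee(\SP_{l(\Phi)}\circ t).
\]
\end{cor}
\begin{proof}
The maps $\Ad_V$ and $\Ad_V\circ t$ are extreme in $\cP_1$ \cite{Mar10}. Hence $k(\Phi)$ and $l(\Phi)$ are the largest $k,l$ with $\SP_k\subseteq\cM_{\{\Phi\}}$ and $\SP_l\circ t\subseteq\cM_{\{\Phi\}}$. If $\Phi$ lies in the sum of these cones, then $\cM_{\{\Phi\}}$ equals that sum. The converse follows from Theorems~\ref{thm:large}(a) and~\ref{thm:all}(c).
\end{proof}

For $n=2$, the same criterion is a restatement of the six cases of \cite[Theorem 18]{JSS}. Our last corollary was proved in \cite{Sko16} for $n=3$ and $k=1$.

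\begin{cor}
Let $n\ge3$ and $1\le k<n$, and let $\Phi_1,\dots,\Phi_m$ be $k$-positive maps on $M_n$. There is a state $X$ on $\C^n\otimes\C^n$ of Schmidt number greater than $k$ such that
\[
\big(id\otimes(\Phi_i\circ\Ad_B)\big)(X)\ge0\qquad\text{for all $i$ and all $B\in M_n$.}
\]
\end{cor}
\begin{proof}
Let $\cQ$ consist of the identity and the adjoints of the $\Phi_i$. The positive semidefinite $X$ satisfying these inequalities form the dual of the cone of Choi matrices of $\overline{\cM_\cQ}$. The operators of Schmidt number at most $k$ form the dual of the cone of Choi matrices of $\cP_k$. By Theorem~\ref{thm:all}, $\overline{\cM_\cQ}\subsetneq\cP_k$, so the first dual cone is strictly larger.
\end{proof}

We conjecture that every countably generated typical cone has the form $\SP_k\vee(\SP_l\circ t)$, so that the criterion of Corollary~\ref{cor:single} holds without restriction. A counterexample would have $\max(k,l)>n/C$ and could not be expressed using only $\CP$ and indices at most $\sqrt{n/C}$. It would contain no atomic map, and it would agree with $\SP_k\vee(\SP_l\circ t)$ on all compressions of rank at most $\sqrt{n/C}$.

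\end{document}
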